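\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gpb}{\textsc{Group-PB}\xspace}
\newcommand{\mgpb}{\textsc{Max-Group-PB}\xspace}
\newcommand{\ugpb}{\textsc{Utility-Group-PB}\xspace}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohstar}{\mathcal{O}^*}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\XP}{\ensuremath{\mathsf{XP}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\cell}{cell}

\title{Participatory Budgeting with Few Project Groups: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

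\begin{abstract}
Jain, Sornat, Talmon and Zehavi proved that approval-based participatory budgeting with spending limits on $g$ possibly overlapping groups of projects has an approximation scheme that is fixed-parameter tractable in $g$. We give a short, direct proof of this theorem, which also lowers the running time from $\Ohstar(2^{4^g/2})$ to $\Ohstar((\Oh(1/\epsilon))^{2^g})$. We then simplify their accompanying lower bound, which is \Wone-hardness in $g$ for a more general problem. Our reduction is from \textsc{Clique} and needs no generalization of the problem, so it also answers their main open question.
\end{abstract}

\section{Introduction}

In participatory budgeting (PB), residents vote on which public projects to fund. A city may wish to cap the spending on each district or theme, in addition to the total. Jain, Sornat, Talmon and Zehavi~\cite{JSTZ} model this by the following problem. We write $a(p)$ for the number of voters who approve project $p$. For a bundle $X$ of projects, $a(X)=\sum_{p\in X}a(p)$ is its \emph{utility} and $c(X)=\sum_{p\in X}c(p)$ is its \emph{cost}.

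\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\gpb\\[2pt]
\begin{tabular}{rp{0.82\textwidth}}
\textbf{Input:} & Projects $P$ with costs $c\colon P\to\mathbb{N}$; one approval ballot (a subset of $P$) per voter; groups $\calF\subseteq 2^P$ with budgets $b\colon\calF\to\mathbb{N}$; a global budget $B$; a target $u$.\\
\textbf{Question:} & Does some bundle $X\subseteq P$ with $a(X)\ge u$ satisfy $c(X)\le B$ and $c(X\cap F)\le b(F)$ for all $F\in\calF$?
\end{tabular}
\end{minipage}}
\medskip

A bundle that obeys all the budgets is \emph{feasible}, and \mgpb asks for a feasible bundle of maximum utility. Our parameter throughout is the number of groups, $g=|\calF|$.

\subsection{Our Contribution}

The paper~\cite{JSTZ} has many results and does not single one out. We take its main theorem to be its most substantial algorithmic result: for every fixed $\epsilon>0$, \mgpb can be approximated within a factor $1+\epsilon$ in \FPT{} time wrt.\ $g$ \cite[Theorem~26]{JSTZ}. We prove this in full as Theorem~\ref{thm:scheme}.

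The original proof sorts the projects into types according to the groups that contain them, and solves a knapsack problem for each type. We keep this first step. The original proof also guesses which types an optimum uses, builds an auxiliary instance in which exactly one project of each type must be chosen, and rounds the utilities of that instance geometrically. It needs four lemmas: two to move solutions between the instances, one for the rounding loss, and one to convert a search space of size $(\log_{1+\epsilon}a(P))^{2^g}$ into an \FPT{} bound.

All of these further steps can be dropped if the optimal utility is cut into \emph{equal shares}, and we guess how many shares each type supplies. The number of ways to distribute the shares depends only on $g$ and $\epsilon$, and rounding down loses less than one share per type. The resulting running time is also good enough to give three more theorems of~\cite{JSTZ} at once (Corollary~\ref{cor:algorithms}).

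We also treat the matching lower bound \cite[Theorem~31]{JSTZ}. It states \Wone-hardness wrt.\ $g$ for \ugpb, the extension in which each group $F$ also carries a requirement $a(X\cap F)\ge u(F)$. The original reduction starts from \textsc{Arc Supply}~\cite{BLP} and uses three kinds of groups together with these requirements. Ours starts from \textsc{Clique} and uses one kind of group and no requirements (Theorem~\ref{thm:hardness}). Hence \gpb itself is not \FPT{} wrt.\ $g$ unless $\FPT=\Wone$, which answers \cite[Open Question~20]{JSTZ}.

Table~\ref{tab:results} compares the results. We do not revisit the other theorems of~\cite{JSTZ}, such as those on hierarchical groups.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
\textbf{Result} & \textbf{Jain \textit{et al.}~\cite{JSTZ}} & \textbf{This paper} & \textbf{Reference}\\
\midrule
$(1+\epsilon)$-approximation & $\Ohstar(2^{4^g/2})$, $\epsilon$ fixed & $\Ohstar((\Oh(1/\epsilon))^{2^g})$ & Theorem~\ref{thm:scheme}\\
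PTAS for $g$ up to & $\log_4\log|\calI|+\Oh(1)$ & $\log_2\log|\calI|+\Oh(1)$ & Corollary~\ref{cor:algorithms}\\
\Wone-hardness wrt.\ $g$ & \ugpb & \gpb & Theorem~\ref{thm:hardness}\\
\bottomrule
\end{tabular}
\caption{Results for few groups. Here $0<\epsilon\le1$, and $|\calI|$ is the size of the instance.}
\label{tab:results}
\end{table}

\paragraph{Road Map.}
Section~\ref{sec:scheme} proves the approximation scheme and Section~\ref{sec:hardness} proves the lower bound; the two proofs are independent. Section~\ref{sec:outlook} lists remaining questions.

\subsection{Related Work}

The closest work is~\cite{JSTZ}, which extends the approval-based model of Talmon and Faliszewski~\cite{TF}. Constraints on disjoint categories are studied by Patel \textit{et al.}~\cite{PKL}, and constraints on nested categories by Goyal \textit{et al.}~\cite{GSG}; see also the survey~\cite{RSM}. We know of no other proof of the two theorems treated here, and of no earlier answer to the open question.

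Our tools are classical. In the algorithm, the types and their knapsack tables come from~\cite{JSTZ}. Rounding profits to a uniform grid goes back to Ibarra and Kim~\cite{IK}. Guessing the profit of each class of items in multiples of a fraction of the optimum, and counting the guesses by a binomial coefficient, is a step in the multiple knapsack scheme of Chekuri and Khanna~\cite{CK}. What we add is that this one step replaces the rest of the proof in~\cite{JSTZ}.

In the reduction, the encoding of a clique by rows, columns and a diagonal follows the standard reduction to Marx's grid tiling problem~\cite{Marx,Cygan}. Large leading terms that force one item from each class are familiar from the number problems in Garey and Johnson~\cite{GJ}. Choosing profits so that the target makes every capacity tight is the usual way of embedding \textsc{Subset Sum} in a knapsack problem; compare Kulik and Shachnai~\cite{KS}.

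\subsection{Preliminaries}

Let $\mathbb{N}=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$. Put $A=a(P)$. This is the total length of the ballots, so $A\le|\calI|$. Costs and budgets may be given in binary. An \emph{$\alpha$-approximation} is a feasible bundle whose utility is at least $1/\alpha$ times the optimum. In our bounds, $\Ohstar$ hides a polynomial in the input size whose degree is an absolute constant.

The only complexity result that our theorems use is that \textsc{Clique} (does a given simple graph have $k$ pairwise adjacent vertices?) is \Wone-hard wrt.\ $k$~\cite{DF}. For background on parameterized complexity, see~\cite{Cygan}.

\section{A Short Proof of the FPT Approximation Scheme}\label{sec:scheme}

\begin{theorem}\label{thm:scheme}
Given an instance of \mgpb and an integer $q\ge1$, one can find a $(1+1/q)$-approximation in time $\Ohstar\big((e(q+2))^{2^g}\big)$. In particular, taking $q=\lceil1/\epsilon\rceil$, for every fixed $\epsilon>0$ one can find a $(1+\epsilon)$-approximation in \FPT{} time wrt.\ $g$.
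\end{theorem}

\begin{proof}
Partition $P$ into \emph{types} $P_1,\dots,P_t$, putting two projects together when they lie in exactly the same groups. Then $t\le2^g$, and every group is a union of types.

For $0\le w\le a(P_i)$, let $K_i(w)$ be a cheapest subset of $P_i$ with utility at least $w$. Only $\lceil w\rceil$ matters, and the usual knapsack table gives all these sets in polynomial time. Namely, start with $\emptyset$ in entry $0$ and infinite cost in entries $1,\dots,a(P_i)$. For each $p\in P_i$ in turn, let the new entry $w$ be the cheaper of the old entry $w$ and the old entry $\max\{0,w-a(p)\}$ with $p$ added.

\paragraph{Algorithm.}
Let $N=(q+1)t$. For every $U\in[A]$ and every $z\in\mathbb{N}^t$ with $\sum_i z_i\le N$, form the bundle
\[
X(U,z)=\bigcup_{i\in[t]}K_i(z_iU/N),
\]
provided that all its parts are defined. Return a feasible bundle of largest utility among these bundles and $\emptyset$. The number of pairs $(U,z)$ is
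\[
A\binom{N+t}{t}\le A\left(\frac{e(N+t)}{t}\right)^{t}\le A\,(e(q+2))^{2^g},
\]
which gives the running time.

\paragraph{Correctness.}
Let $X^*$ be optimal; we may assume $a(X^*)>0$. Take
\[
U=a(X^*),\qquad z_i=\lfloor N\cdot a(X^*\cap P_i)/U\rfloor .
\]
Before rounding, the $t$ numbers $z_i$ sum to $N$. Thus $N-t\le\sum_i z_i\le N$, and the algorithm tries this pair.

The set $X^*\cap P_i$ has utility at least $z_iU/N$, so $K_i(z_iU/N)$ is defined and costs no more than $X^*\cap P_i$. Hence $X(U,z)$ spends no more than $X^*$ on any type. The same then holds on every group and on $P$, so $X(U,z)$ is feasible. Finally,
\[
a(X(U,z))\ge\sum_{i\in[t]}\frac{z_iU}{N}\ge\frac{N-t}{N}\,U=\frac{a(X^*)}{1+1/q}.\qedhere
\]
\end{proof}

The following consequences include Theorems~19, 21 and~38 of~\cite{JSTZ}.

\begin{corollary}\label{cor:algorithms}
\gpb is \FPT{} wrt.\ $g+u$ and \XP{} wrt.\ $g$. Moreover, \mgpb has a PTAS on instances with $g\le\log_2\log|\calI|+\Oh(1)$.
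\end{corollary}

\begin{proof}
We may assume $1\le u\le A$, since otherwise the answer is immediate. Apply Theorem~\ref{thm:scheme} with $q=u$. If the optimum is at least $u$, then the output has utility at least $u^2/(u+1)>u-1$, hence at least $u$. This decides \gpb in time $\Ohstar((e(u+2))^{2^g})$, and $u\le|\calI|$.

For the last claim, $2^g=\Oh(\log|\calI|)$, so for fixed $q$ the running time in Theorem~\ref{thm:scheme} is polynomial.
\end{proof}

\section{W-hardness for g without Utility Requirements}\label{sec:hardness}

The idea is to make the utility of a bundle equal to the sum, over all groups, of its spending in the group. A suitable target then turns every budget into an equation, and each equation checks one pair of vertices.

\begin{theorem}\label{thm:hardness}
\gpb is \Wone-hard wrt.\ $g$, even if each voter approves a single project and all numbers are given in unary.
\end{theorem}

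\begin{proof}
Let $(G,k)$ be an instance of \textsc{Clique} with vertex set $V=\{0,\dots,r-1\}$ and $1\le k\le r$. Put $M=4r^2$. For all $i,j\in[k]$ and $x,y\in V$, create the following projects:
\begin{center}
\begin{tabular}{lll}
$\row_i(x)$ & of cost $4M+rx$, &\\
$\col_j(y)$ & of cost $6M+y$, &\\
$\cell_{ij}(x,y)$ & of cost $7M-rx-y$, & only if $i=j$ and $x=y$, or $i\ne j$ and $xy\in E(G)$.
\end{tabular}
\end{center}
For $i,j\in[k]$, the group $F_{ij}$ consists of all projects $\row_i(\cdot)$, $\col_j(\cdot)$ and $\cell_{ij}(\cdot,\cdot)$, and it has budget $17M$. So $g=k^2$. A project $p$ that lies in $d$ groups gets $d\cdot c(p)$ voters, who approve only $p$. Set $u=B=17Mk^2$. All numbers are polynomial in $r$, so the construction takes polynomial time.

By the choice of voters, every bundle $X$ satisfies
\[
c(X)\le a(X)=\sum_{i,j\in[k]}c(X\cap F_{ij}).
\]
The global budget therefore follows from the group budgets, and $X$ is a solution if and only if
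\begin{equation}\label{eq:tight}
c(X\cap F_{ij})=17M\qquad\text{for all }i,j\in[k].
\end{equation}

\paragraph{Correctness.}
If $x_1,\dots,x_k$ form a clique, then the bundle of all $\row_i(x_i)$, $\col_j(x_j)$ and $\cell_{ij}(x_i,x_j)$ satisfies~\eqref{eq:tight}.

\paragraph{Soundness.}
Let $X$ satisfy~\eqref{eq:tight}, and fix $i,j$. Suppose that $X\cap F_{ij}$ contains $\alpha$ row, $\beta$ column and $\gamma$ cell projects. Every project costs at least $4M$, so $\alpha+\beta+\gamma\le4$. Each cost differs from its leading term ($4M$, $6M$ or $7M$) by less than $r^2$. Hence $(4\alpha+6\beta+7\gamma)M$ differs from $17M$ by less than $4r^2=M$, and so
\[
4\alpha+6\beta+7\gamma=17.
\]
Here $\gamma$ is odd and less than $3$, so $\gamma=1$. Then $2\alpha+3\beta=5$, so $\alpha=\beta=1$.

Thus $X$ contains exactly one project $\row_i(x_i)$ for each $i$, and exactly one project $\col_j(y_j)$ for each $j$. By~\eqref{eq:tight}, the single project $\cell_{ij}(x,y)$ in $X\cap F_{ij}$ satisfies $rx+y=rx_i+y_j$. Comparing digits in base $r$ gives $(x,y)=(x_i,y_j)$, so the project $\cell_{ij}(x_i,y_j)$ exists for all $i,j$. For $i=j$ this says that $y_j=x_j$. For $i\ne j$ it then says that $x_ix_j\in E(G)$. So $x_1,\dots,x_k$ form a clique of size $k$.
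\end{proof}

This gives \cite[Theorem~31]{JSTZ}, and it limits how far Theorem~\ref{thm:scheme} can be improved.

\begin{corollary}\label{cor:hardness}
\ugpb is \Wone-hard wrt.\ $g$. Moreover, unless $\FPT=\Wone$, there is no computable function $f$ such that \mgpb can be $(1+\epsilon)$-approximated in time $f(g)\cdot(|\calI|+1/\epsilon)^{\Oh(1)}$ for all $\epsilon>0$.
\end{corollary}

\begin{proof}
For the first claim, set every utility requirement to $0$. For the second, such an algorithm run with $\epsilon=1/u$ would decide \gpb in \FPT{} time wrt.\ $g$, as in the proof of Corollary~\ref{cor:algorithms}.
\end{proof}

\section{Outlook}\label{sec:outlook}

With few groups, approximation is fixed-parameter tractable and exact optimization is \Wone-hard, and both facts have short elementary proofs. Two quantitative questions remain after these proofs.

\begin{enumerate}
\item \textbf{The exact exponent:} Corollary~\ref{cor:algorithms} solves \gpb in time $|\calI|^{\Oh(2^g)}$, while our reduction encodes a clique of size only $\sqrt g$. What is the right exponent under the Exponential Time Hypothesis?

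\item \textbf{The cost of approximation:} We aimed at the simplest proof of Theorem~\ref{thm:scheme} and did not optimize its running time. What is the best joint dependence on $g$ and $\epsilon$?
\end{enumerate}

\end{document}
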